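\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\bc}{\mathbf c}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\title{A cap covering theorem with gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

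\begin{document}

\begin{abstract}
A \textit{zone} of width $2\alpha$ on the unit sphere is the closed $\alpha$-neighborhood of a great sphere. We show that the total width of any finite non-empty collection of zones, plus the sum of the inradii of the components of its complement, is at least $\pi$, and we describe the case of equality. This settles, with the optimal constant, a conjecture of Didin. Fejes T\'oth's zone conjecture is the case of an empty complement, and Polyanskii's cap covering theorem is the case of one antipodal pair of components.

In dual terms, any finite collection of caps fits into a cap whose radius is the sum of their radii and of the gaps between them, as long as this sum is less than $\pi/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be the unit sphere of $\mathbb R^{d+1}$, $d\geq 2$, with the spherical distance $\dist$. The \textit{cap} with center $\bc\in S$ and radius $\rho$ is $D(\bc,\rho)=\{\bx\in S:\dist(\bx,\bc)\leq\rho\}$, and a \textit{great sphere} is a section of $S$ by a linear hyperplane. A finite collection of caps is \textit{non-separable} if every great sphere missing all the caps has all of them on one side. Goodman and Goodman~\cite{GG} showed that a non-separable collection of disks in the plane fits into a disk whose radius is the sum of their radii. The spherical counterpart, conjectured in~\cite{JP}, was obtained by Polyanskii~\cite[Theorem~2]{P}; see~\cite{BL} for a survey of the subject.

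\begin{theorem}[Polyanskii, 2021]
\label{theorem:polyanskii}
A non-separable collection of caps whose radii add up to $\alpha<\pi/2$ is contained in a cap of radius $\alpha$.
\end{theorem}

In this note we remove the assumption of non-separability. Consider a partition of a collection $\cF$ of caps into two non-empty parts. Its \textit{gap} is the largest distance from $\bigcup\cF$ to a great sphere that strictly separates the two parts, or zero if no such great sphere exists. Let $\mu(\cF)$ be the sum of the gaps of all unordered partitions. Thus $\cF$ is non-separable exactly when $\mu(\cF)=0$.

\begin{theorem}
\label{theorem:caps}
Let $\cF$ be any collection of caps of radii $\alpha_1,\dots,\alpha_n$, and put $\rho=\alpha_1+\dots+\alpha_n+\mu(\cF)$. If $\rho<\pi/2$, then $\cF$ is contained in a cap of radius $\rho$.
\end{theorem}

This radius is exact for all non-overlapping caps that lie in an open hemisphere and have their centers on a great circle.

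We obtain Theorem~\ref{theorem:caps} from a statement about zones. The \textit{zone} of \textit{width} $2\alpha\in[0,\pi]$ with \textit{poles} $\pm\bu\in S$ is the set $\{\bx\in S:|\langle\bx,\bu\rangle|\leq\sin\alpha\}$. The \textit{inradius} $r(X)$ of a set $X\subset S$ is the supremum of the radii of caps contained in $X$, and $r(\emptyset)=0$.

\begin{theorem}
\label{theorem:zones}
Let $Z_1,\dots,Z_n$, $n\geq1$, be zones of widths $2\alpha_1,\dots,2\alpha_n$, and let $K_1,\dots,K_m$ be the connected components of $S\setminus\bigcup_{i=1}^n Z_i$. Then
\begin{equation}
\label{equation:main}
2\alpha_1+\dots+2\alpha_n+r(K_1)+\dots+r(K_m)\geq\pi.
\end{equation}
Suppose in addition that all $\alpha_i$ are positive and $\alpha_1+\dots+\alpha_n<\pi/2$. Then equality holds if and only if the poles of all the zones lie on a great circle $\Gamma$ and the sets $Z_i\cap\Gamma$ have pairwise disjoint interiors in $\Gamma$.
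\end{theorem}

Inequality~\eqref{equation:main} is the conjecture of Maxim Didin recorded in~\cite[Conjecture~8]{P}.\footnote{In the arXiv text of~\cite{P}, the name is spelled Didid and the right-hand side is printed as $2\pi$. For a single zone the left-hand side equals $\pi$, so $\pi$ is the largest possible constant. It is also the constant for which the conjecture generalizes the two theorems named there.}
We are aware of three previously known cases. For $m=0$ it is the zone conjecture of Fejes T\'oth~\cite{FT}, which Jiang and Polyanskii~\cite{JP} proved together with its case of equality. For $m=2$ it is the dual form of Theorem~\ref{theorem:polyanskii}. For zones of zero width it follows from a theorem of Bezdek and Schneider~\cite{BS}. The polynomial method of Ortega-Moreno~\cite{OM} and Zhao~\cite{Z} later led Glazyrin, Karasev, and Polyanskii~\cite{GKP} to extend the case $m=0$ in another direction, from zones to spherical segments.

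Although there may be exponentially many components, $n$ antipodal pairs of them always suffice in~\eqref{equation:main}.

\begin{corollary}
\label{corollary:largest}
In the setting of Theorem~\ref{theorem:zones}, take one component from each antipodal pair, and let $\gamma_1\geq\gamma_2\geq\dots$ be their inradii, followed by zeros. Then
\[
\alpha_1+\dots+\alpha_n+\gamma_1+\dots+\gamma_n\geq\pi/2.
\]
\end{corollary}

For the cells cut out by $n$ great spheres, the theorem of Jiang and Polyanskii gives $\gamma_1\geq\pi/(2n)$. Corollary~\ref{corollary:largest} gives the same bound for the average of $\gamma_1,\dots,\gamma_n$.

Our proof borrows several ideas. We shrink each component to a subset determined by the farthest point Voronoi diagram of the set of signed sums introduced by Bang~\cite{Bang}. This diagram was used by Balitskiy~\cite{Bal} and in~\cite{P}, and the intersection of balls by which we describe it also appears in the work of Bakaev and Polyanskii~\cite{BP}. The merging of zones comes from~\cite{JP}. Akopyan and Karasev~\cite{AK} used concavity of the inradius, together with the removal of vanishing cells, to study Euclidean partitions. The new step is to widen all the zones proportionally and to show that the deficit of the sum of inradii from $\pi$, divided by the total width, does not decrease.

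\section{Widening the zones}
\label{section:proof}

Let $\cZ=\{Z_1,\dots,Z_n\}$, where $Z_i$ has width $2\alpha_i$ and poles $\pm\bu_i$. Put $\alpha_I=\sum_{i\in I}\alpha_i$ for $I\subseteq[n]$, and $\alpha=\alpha_{[n]}$. The components of the complement of the zones are the non-empty sets among the open convex \textit{cells}
\[
K_\eps=\{\bx\in S:\eps_i\langle\bx,\bu_i\rangle>\sin\alpha_i\text{ for all }i\in[n]\},\qquad \eps\in\{\pm1\}^n.
\]
Since $K_\eps$ is the intersection of the open caps with centers $\eps_i\bu_i$ and radii $\pi/2-\alpha_i$, we have
\begin{equation}
\label{equation:inradius}
r(K_\eps)=\max\Big\{0,\ \max_{\bc\in S}\,\min_{i\in[n]}\big(\pi/2-\alpha_i-\dist(\bc,\eps_i\bu_i)\big)\Big\}.
\end{equation}

A \textit{convex body} in $S$ is the intersection of $S$ with a closed convex cone that has interior points and differs from $\mathbb R^{d+1}$. It is a \textit{lune} if the cone is the intersection of two half-spaces, which may coincide. The only external result that we need is the following part of~\cite[Theorem~1]{BS}.

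\begin{theorem}[Bezdek, Schneider, 2010]
\label{theorem:bs}
If finitely many convex bodies cover $S$, then the sum of their inradii is at least $\pi$. If it equals $\pi$, then all the bodies are lunes.
\end{theorem}

We begin by deriving the other two statements of the introduction from Theorem~\ref{theorem:zones}.

\begin{proof}[Theorem~\ref{theorem:zones} implies Theorem~\ref{theorem:caps}]
Let $\cF$ consist of the caps $D(\bu_i,\alpha_i)$, and let $\cZ$ be as above. A great sphere $\bc^\perp$ misses $D(\bu_i,\alpha_i)$ and has it on the side of $\eps_i\bc$ if and only if the number $\pi/2-\alpha_i-\dist(\bc,\eps_i\bu_i)$ is positive. This number is then the distance between the great sphere and the cap. Hence, by~\eqref{equation:inradius}, the partition defined by a non-constant $\eps$ has gap $r(K_\eps)=r(K_{-\eps})$. Inequality~\eqref{equation:main} becomes $r(K_{(1,\dots,1)})\geq\pi/2-\rho>0$. Using~\eqref{equation:inradius} again, we find $\bc$ with $\dist(\bc,\bu_i)+\alpha_i\leq\rho$ for all $i$.
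\end{proof}

\begin{proof}[Theorem~\ref{theorem:zones} implies Corollary~\ref{corollary:largest}]
We may assume that $\alpha+n\gamma_n<\pi/2$. Add $\gamma_n$ to every $\alpha_i$. By~\eqref{equation:inradius}, this turns $\gamma_j$ into $\gamma_j-\gamma_n$ for $j\leq n$ and into zero for $j>n$. Now~\eqref{equation:main} gives $\alpha+n\gamma_n+\sum_{j=1}^n(\gamma_j-\gamma_n)\geq\pi/2$.
\end{proof}

We turn to~\eqref{equation:main}. It is trivial for $\alpha\geq\pi/2$. Zones of zero width can be slightly widened, which only shrinks the cells, and then one passes to the limit. So \textit{we assume from now on that all $\alpha_i>0$ and $\alpha<\pi/2$}. Put
\[
\bw_i=\sin\alpha_i\,\bu_i,\qquad \bw_I(\eps)=\sum_{i\in I}\eps_i\bw_i,
\]
and write $\bw_I$ when all the signs are positive. We can always arrange this by replacing some of the $\bu_i$ with $-\bu_i$. The next lemma is the content of the proof of~\cite[Lemma~4]{JP}, and we include its short argument.

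\begin{lemma}[Jiang, Polyanskii]
\label{lemma:jp}
Suppose that $|I|\geq2$, $|\bw_I|\geq\sin\alpha_I$, and $|\bw_I-\bw_i|\leq\sin(\alpha_I-\alpha_i)$ for all $i\in I$. Put $\bu=\bw_I/|\bw_I|$. Then $\dist(\bu,\bu_i)\leq\alpha_I-\alpha_i$ for all $i\in I$, and this inequality is strict whenever $|\bw_I-\bw_i|<\sin(\alpha_I-\alpha_i)$.
\end{lemma}

\begin{proof}
Put $\beta=\alpha_I-\alpha_i$, so that $|\bw_I|-\sin\alpha_i\cos\beta\geq\cos\alpha_i\sin\beta$. If $\dist(\bu,\bu_i)\geq\beta$, then the law of cosines gives
\[
|\bw_I-\bw_i|^2\geq\big(|\bw_I|-\sin\alpha_i\cos\beta\big)^2+\sin^2\alpha_i\sin^2\beta\geq\sin^2\beta.
\]
The first inequality is strict if $\dist(\bu,\bu_i)>\beta$. Both claims follow.
\end{proof}

In the situation of Lemma~\ref{lemma:jp}, to \textit{merge} $I$ is to replace the zones $Z_i$, $i\in I$, by the zone of width $2\alpha_I$ with poles $\pm\bu$. Each new cell lies in the old cell obtained by giving every $i\in I$ the sign of the new zone. Thus merging preserves the total width and does not increase the sum of the inradii.

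Call $\cZ$ \textit{reduced} if
\begin{equation}
\label{equation:reduced}
|\bw_I(\eps)|\leq\sin\alpha_I\quad\text{for all }I\subseteq[n]\text{ and }\eps\in\{\pm1\}^n,
\end{equation}
and \textit{strictly reduced} if these inequalities are strict whenever $|I|\geq2$. A smallest set $I$ violating~\eqref{equation:reduced} can be merged. Since this lowers the number of zones, it suffices to prove~\eqref{equation:main} for reduced collections.

Put $\bp_\eps=\bw_{[n]}(\eps)$ and consider the sets
\[
Q=\big\{\bt\in\mathbb R^{d+1}:|\bt+\bp_\eps|\leq1\text{ for all }\eps\in\{\pm1\}^n\big\},\qquad F_\eps=S\cap(Q+\bp_\eps).
\]
We call $F_\eps$ the \textit{core} with label $\eps$. Let $\eps^I$ be obtained from $\eps$ by reversing the signs in $I$. Since $\bx-\bp_\eps+\bp_{\eps^I}=\bx-2\bw_I(\eps)$, we have
\begin{equation}
\label{equation:core}
F_\eps=\big\{\bx\in S:\langle\bx,\bw_I(\eps)\rangle\geq|\bw_I(\eps)|^2\text{ for all }I\subseteq[n]\big\}.
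\end{equation}
The inequalities with $|I|=1$ read $\eps_i\langle\bx,\bu_i\rangle\geq\sin\alpha_i$, and so
\begin{equation}
\label{equation:core_in_cell}
r(F_\eps)\leq r(K_\eps).
\end{equation}

Suppose that $\cZ$ is reduced. Then all $|\bp_\eps|<1$, so the origin is an interior point of the compact convex set $Q=-Q$. Every boundary point of $Q$ lies in some $F_\eps-\bp_\eps$. Hence the set
\[
W=\{\eps:F_\eps\neq\emptyset\}
\]
is non-empty, and $W=-W$. For $\eps\in W$, put
\[
C_\eps=\{\bx\in S:\langle\bx,\bp_\eps\rangle\geq\langle\bx,\bp_\delta\rangle\text{ for all }\delta\in W\}.
\]
If $\bx\in F_\eps$ and $I\neq\emptyset$, then $\langle\bx,\bp_\eps-\bp_{\eps^I}\rangle\geq2\sum_{i\in I}|\bw_i|^2>0$. Therefore the points $\bp_\eps$, $\eps\in W$, are distinct, and $F_\eps$ lies in the interior of $C_\eps$. The sets $C_\eps$ are thus convex bodies covering $S$, and Theorem~\ref{theorem:bs} gives
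\begin{equation}
\label{equation:sigma}
\sigma:=\sum_{\eps\in W}r(C_\eps)\geq\pi.
\end{equation}

For $0<s<\pi/(2\alpha)$, let $\cZ(s)$ be the collection with the same poles and with widths $2s\alpha_1,\dots,2s\alpha_n$. We write $F_\eps(s)$ for its cores and, if it is reduced, $\sigma(s)$ for its sum~\eqref{equation:sigma}. The following lemma is the key step.

\begin{lemma}
\label{lemma:key}
If $\cZ$ is reduced and $\eps\in W$, then
\[
r\big(F_\eps(1-\eta)\big)\geq(1-\eta)\,r(F_\eps)+\eta\,r(C_\eps)-o(\eta)\quad\text{as }\eta\to0^+.
\]
\end{lemma}

\begin{proof}
Assume that $\eps=(1,\dots,1)$. Choose caps $D(\bc,\gamma)\subseteq F_\eps$ and $D(\bc',\tau)\subseteq C_\eps$ with $\gamma=r(F_\eps)\geq0$ and $\tau=r(C_\eps)>0$. Both centers lie in the interior of $C_\eps$, so they are not antipodal. Let $\bc_\eta$ be the point of the shorter arc $\bc\bc'$ with $\dist(\bc,\bc_\eta)=\eta\dist(\bc,\bc')$. Fix $\kappa>0$ and put
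\[
\rho_\eta=(1-\eta)\gamma+\eta\tau-\kappa\eta.
\]
As $\kappa$ is arbitrary, it is enough to show that $D(\bc_\eta,\rho_\eta)\subseteq F_\eps(1-\eta)$ for all small $\eta>0$. (A cap of negative radius is empty.)

Suppose that this fails. By~\eqref{equation:core}, along some sequence $\eta\to0^+$ there are points $\bx_\eta\in D(\bc_\eta,\rho_\eta)$ and a fixed non-empty set $I$ such that
\begin{equation}
\label{equation:violation}
\langle\bx_\eta,\bw(\eta)\rangle<|\bw(\eta)|^2,\quad\text{where }\bw(\eta)=\sum_{i\in I}\sin\big((1-\eta)\alpha_i\big)\bu_i.
\end{equation}
We may assume that $\bx_\eta\to\bx\in D(\bc,\gamma)$. Note that
\[
\bw(\eta)=\bw-\eta\bz+O(\eta^2),\quad\text{where }\bw=\bw_I\text{ and }\bz=\sum_{i\in I}(\alpha_i\cot\alpha_i)\,\bw_i.
\]

First, we estimate the effect of the change in $\bw$. Passing to the limit in~\eqref{equation:violation} and using $\bx\in F_\eps$, we get $\langle\bx,\bw\rangle=|\bw|^2$. Hence the point $\bx-2\bw\in Q+\bp_{\eps^I}$ is a unit vector, that is, it belongs to $F_{\eps^I}$. In particular, $\eps^I\in W$. Put $\by=2\bw-\bx$. Applying~\eqref{equation:core} to $F_{\eps^I}$, we obtain
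\[
\langle\by,\bw_i\rangle\geq|\bw_i|^2>0\ \text{ for all }i\in I,\qquad\text{while}\qquad\sum_{i\in I}\langle\by,\bw_i\rangle=\langle\by,\bw\rangle=|\bw|^2.
\]
Thus $|\bw|\geq|\bw_i|$ for all $i\in I$. By~\eqref{equation:reduced}, we can write $|\bw|=\sin a$, where $\alpha_i\leq a<\pi/2$ for all $i\in I$. Since $t\cot t$ decreases on $(0,\pi/2)$, we conclude that
\begin{equation}
\label{equation:speed}
\langle\by,\bz\rangle\geq a\cot a\sum_{i\in I}\langle\by,\bw_i\rangle=a\sin a\cos a.
\end{equation}

Next, we estimate $\langle\bx_\eta,\bw\rangle$. For $\bq\in S$, put $h(\bq)=\pi/2-\dist(\bq,\bw/|\bw|)$, so that $\langle\bq,\bw\rangle=\sin a\sin h(\bq)$. By~\eqref{equation:core}, we have $h\geq a$ on $F_\eps$. Since $\eps^I\in W$, we have $h\geq0$ on $C_\eps$. Hence $h(\bc)\geq\gamma+a$ and $h(\bc')\geq\tau$. The function $h$ is concave along geodesics in the hemisphere $\{h>0\}$. Indeed, this is clear for geodesics through $\bw/|\bw|$, and along any other unit speed geodesic the identity $(\sin h)''=-\sin h$ gives $h''=-(1-h'^2)\tan h\leq0$. As $h$ is also $1$-Lipschitz,
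\[
h(\bx_\eta)\geq h(\bc_\eta)-\rho_\eta\geq(1-\eta)(\gamma+a)+\eta\tau-\rho_\eta=a-\eta(a-\kappa).
\]
Consequently,
\begin{equation}
\label{equation:position}
\langle\bx_\eta,\bw\rangle\geq|\bw|^2-\eta(a-\kappa)\sin a\cos a+O(\eta^2).
\end{equation}

Combining~\eqref{equation:speed} and~\eqref{equation:position}, we get
\begin{align*}
\langle\bx_\eta,\bw(\eta)\rangle-|\bw(\eta)|^2&=\langle\bx_\eta,\bw\rangle-|\bw|^2+\eta\langle\by,\bz\rangle+o(\eta)\\
&\geq\eta\kappa\sin a\cos a+o(\eta).
\end{align*}
This is positive for small $\eta$, contrary to~\eqref{equation:violation}.
\end{proof}

Put
\[
f(s)=\sum_{\eps\in\{\pm1\}^n}r\big(F_\eps(s)\big),\qquad g(s)=\frac{\pi-f(s)}{s}.
\]

\begin{lemma}
\label{lemma:monotone}
If $\cZ(s)$ is reduced for all $s\in[1,s_1]$, then $g$ is non-decreasing on $[1,s_1]$. If, moreover, $s_1>1$ and $g$ is constant on $[1,s_1]$, then $\sigma(s_1)=\pi$.
\end{lemma}

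\begin{proof}
Let $s\in(1,s_1]$. Applying Lemma~\ref{lemma:key} to $\cZ(s)$ and summing over its non-empty cores, we get $f((1-\eta)s)\geq(1-\eta)f(s)+\eta\sigma(s)-o(\eta)$. This means that
\begin{equation}
\label{equation:derivative}
g\big((1-\eta)s\big)\leq g(s)-\eta\,\frac{\sigma(s)-\pi}{s}+o(\eta).
\end{equation}
Together with~\eqref{equation:sigma}, this proves the second claim.

The inequalities in~\eqref{equation:core} are non-strict and depend continuously on $s$. So if $t_k\to s$, then any limit of caps contained in $F_\eps(t_k)$ is contained in $F_\eps(s)$. It follows that $f$ is upper semicontinuous and $g$ is lower semicontinuous. For $\kappa>0$ and $[s',s'']\subseteq[1,s_1]$, the function $g(s)+\kappa s$ therefore attains its minimum on $[s',s'']$. By~\eqref{equation:sigma} and~\eqref{equation:derivative}, it can do so only at $s'$. Letting $\kappa\to0$, we obtain $g(s')\leq g(s'')$.
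\end{proof}

As the zones grow, one of the inequalities~\eqref{equation:reduced} may turn into an equality. At that moment we can merge without changing $Q$.

\begin{lemma}
\label{lemma:merge}
Suppose that $\cZ$ is reduced and $|\bw_I|=\sin\alpha_I$ for some $I$ with $|I|\geq2$. Then merging $I$ gives a reduced collection with the same set $Q$. In particular, the new cores are exactly the cores $F_\eps$ with $\eps$ constant on $I$.
\end{lemma}

\begin{proof}
The vector associated with the new zone is $\bw_I$. So the inequalities~\eqref{equation:reduced} for the new collection are among those for $\cZ$, and the new set $Q'$ is given by the conditions $|\bt+\bp_\eps|\leq1$ with $\eps$ constant on $I$. We have to show that $Q'\subseteq Q$.

Let $\bt\in Q'$, and let $\delta$ be a sign vector that splits $I$ into non-empty sets $J$ and $J'$ of positive and negative signs. Put $\bx_0=\bt+\bp_\delta$. Changing all the signs in $I$ to $-1$ or to $+1$, we get the points $\bx_-=\bx_0-2\bw_J$ and $\bx_+=\bx_0+2\bw_{J'}$, which lie in the unit ball. We need to prove that $|\bx_0|\leq1$.

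The vectors $\bw_J$ and $\bw_{J'}$ are non-zero, because each is shorter than their sum. Let $\varphi$ be the angle between them. By~\eqref{equation:reduced},
\begin{align*}
|\bw_J|^2+|\bw_{J'}|^2+2|\bw_J||\bw_{J'}|\cos\varphi&=\sin^2\alpha_I\\
&=\sin^2\alpha_J+\sin^2\alpha_{J'}+2\sin\alpha_J\sin\alpha_{J'}\cos\alpha_I\\
&\geq|\bw_J|^2+|\bw_{J'}|^2+2|\bw_J||\bw_{J'}|\cos\alpha_I,
\end{align*}
and so $\varphi\leq\alpha_I<\pi/2$. If $\varphi=0$, then $\bx_0$ lies on the segment $\bx_-\bx_+$, and we are done. Otherwise the triangle $\bx_-\bx_0\bx_+$ has the obtuse angle $\pi-\varphi$ at $\bx_0$, and its circumradius is $R=\sin\alpha_I/\sin\varphi\geq1$. Let $\bq$ be its circumcenter. As $\bx_0$ lies on the shorter arc $\bx_-\bx_+$ of the circumcircle,
\[
\bx_0-\bq=\lambda_-(\bx_--\bq)+\lambda_+(\bx_+-\bq),\quad\text{where }\lambda_\pm\geq0\text{ and }\lambda_-+\lambda_+\geq1.
\]
Every point $\bx$ of this circle satisfies $|\bx|^2-1=k+2\langle\bq,\bx-\bq\rangle$ with $k=|\bq|^2+R^2-1\geq0$. Therefore
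\[
|\bx_0|^2-1=\lambda_-\big(|\bx_-|^2-1\big)+\lambda_+\big(|\bx_+|^2-1\big)+(1-\lambda_--\lambda_+)k\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{theorem:zones}]
By~\eqref{equation:core_in_cell}, it is enough to show that every reduced collection satisfies
\begin{equation}
\label{equation:goal}
\sum_{\eps\in\{\pm1\}^n}r(F_\eps)\geq\pi-2\alpha,
\end{equation}
that is, $g(1)\leq2\alpha$. We use induction on $n$.

Suppose that $\cZ(s)$ is strictly reduced for all $s\in[1,\pi/(2\alpha))$, which is always so for $n=1$. Then Lemma~\ref{lemma:monotone} gives $g(1)\leq g(s)\leq\pi/s$ for all these $s$, and we let $s\to\pi/(2\alpha)$.

Otherwise, let $s_1$ be the smallest number in this interval for which $\cZ(s_1)$ is not strictly reduced. By continuity, $\cZ(s)$ is reduced for all $s\in[1,s_1]$. After reversing some poles, Lemma~\ref{lemma:merge} applies to $\cZ(s_1)$. The merged collection has fewer zones and total width $2s_1\alpha$, so the induction hypothesis gives $f(s_1)\geq\pi-2s_1\alpha$. By Lemma~\ref{lemma:monotone}, we get $g(1)\leq g(s_1)\leq2\alpha$.
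\end{proof}

\section{The case of equality}
\label{section:equality}

We start with an observation. \textit{If finitely many caps, open or closed, have radii less than $\pi/2$ and centers on a great circle $\Gamma$, then the inradius of their intersection $X$ is half the length of the arc $X\cap\Gamma$.} Indeed, moving a point of $X$ to the nearest point of $\Gamma$ does not increase its distance to any of the centers. So only inscribed caps centered on $\Gamma$ matter, and for them containment can be checked on $\Gamma$.

\begin{proof}[Proof of the second part of Theorem~\ref{theorem:zones}]
If all the poles lie on a great circle $\Gamma$, then $\sum_\eps r(K_\eps)$ is half the length of the uncovered part of $\Gamma$. Each set $Z_i\cap\Gamma$ has length $4\alpha_i$, so equality holds in~\eqref{equation:main} exactly when these sets do not overlap. It remains to show that equality forces the poles onto a great circle. We use induction on $n$, the case $n\leq2$ being trivial. Let $n\geq3$.

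\smallskip
\textit{Case 1: $\cZ$ is not strictly reduced.}
Among the sets $I$ with $|I|\geq2$ and $|\bw_I(\eps)|\geq\sin\alpha_I$ for some $\eps$, choose a smallest one, and assume that $\eps=(1,\dots,1)$. Then Lemma~\ref{lemma:jp} applies. If $|I|\geq3$, then all its conclusions are strict. In that case we could replace the zones $Z_i$, $i\in I$, by a zone of width less than $2\alpha_I$ without increasing the sum of the inradii, which contradicts~\eqref{equation:main}.

So we may take $I=\{1,2\}$. Merge $Z_1$ and $Z_2$ into a zone $Z$ with poles $\pm\bu$. By~\eqref{equation:main}, the new collection also attains equality, and each new cell has the same inradius as the old cell containing it. By induction, $\bu,\bu_3,\dots,\bu_n$ lie on a great circle $\Gamma$, on which the zones $Z,Z_3,\dots,Z_n$ do not overlap. As $\bu$ is a positive combination of $\bu_1$ and $\bu_2$, either both of these points lie on $\Gamma$, and we are done, or neither does. Suppose the latter.

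Consider an arc of $\Gamma$, possibly a single point, that joins $Z$ to the next zone $Z_j$, $j\geq3$. Let $\bc$ be its midpoint and $2\gamma$ its length. Choose the poles $\bu,\bu_3,\dots,\bu_n$ within distance $\pi/2$ of $\bc$, reversing $\bu_1$ and $\bu_2$ together with $\bu$ if necessary. By the observation, the new cell with all signs positive has inradius $\gamma$. We have $\dist(\bc,\bu)=\pi/2-\alpha_I-\gamma$ and
\begin{equation}
\label{equation:touch}
\dist(\bc,\bu_i)\leq\pi/2-\alpha_i-\gamma
\end{equation}
for $i\geq3$, with equality only for $i=j$. Moreover, $\bc$ differs from $\bu$ and $\bu_j$, because our arc is shorter than the components of $\Gamma\setminus Z$ and of $\Gamma\setminus Z_j$. For $i=1,2$, the points $\bc,\bu,\bu_i$ do not lie on a great circle, and so
\[
\dist(\bc,\bu_i)<\dist(\bc,\bu)+\dist(\bu,\bu_i)\leq\pi/2-\alpha_i-\gamma.
\]
Moving $\bc$ slightly towards $\bu_j$ thus makes~\eqref{equation:touch} strict for all $i\in[n]$. By~\eqref{equation:inradius}, the old cell with all signs positive has inradius greater than $\gamma$, a contradiction.

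\smallskip
\textit{Case 2: $\cZ$ is strictly reduced.}
Choose $s_1>1$ so that $\cZ(s)$ is strictly reduced for all $s\in[1,s_1]$. Equality in~\eqref{equation:main} and~\eqref{equation:core_in_cell} give $g(1)\geq2\alpha$, and~\eqref{equation:goal} applied to $\cZ(s_1)$ gives $g(s_1)\leq2\alpha$. By Lemma~\ref{lemma:monotone}, we have $g(s_1)=2\alpha$ and $\sigma(s_1)=\pi$. The poles do not depend on $s$, so we may pass to $\cZ(s_1)$ and denote it by $\cZ$. Now $\cZ$ is strictly reduced, $\sum_\eps r(F_\eps)=\pi-2\alpha$, and all the bodies $C_\eps$ are lunes by Theorem~\ref{theorem:bs}.

The cone over a lune contains a linear subspace of dimension $d-1$. For the lune $C_\eps$, this subspace is orthogonal to all $\bp_\eps-\bp_\delta$ with $\delta\in W$. As $W=-W$, the points $\bp_\delta$, $\delta\in W$, lie in a two-dimensional linear subspace $\Pi$. Put $\Gamma=S\cap\Pi$. The conditions $|\bt+\bp_\delta|\leq1$ with $\delta\notin W$ are strict everywhere on $Q$, so by convexity they can be omitted from its definition. Hence every non-empty core is an intersection of caps centered on $\Gamma$, and $F_\eps\cap\Gamma$ is an arc of length $2r(F_\eps)$.

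The set $Q\cap\Pi$ is a centrally symmetric intersection of at least two distinct unit disks, and it has interior points. Let $\eps(1),\dots,\eps(l)$ be the labels of its circular sides in cyclic order. The outer unit normals along the $k$th side form the arc $F_{\eps(k)}\cap\Gamma$. Let $I_k$ be the set where $\eps(k)$ and $\eps(k+1)$ differ, with $k$ taken modulo $l$. At the vertex between these two sides, the two normals differ by $2\bw_{I_k}(\eps(k))$. The function $\langle\bx,\bu_i\rangle$ has sign $\eps(k)_i$ on the $k$th arc of normals. It takes both signs on these arcs, and it changes sign only twice along $\Gamma$. So each $i\in[n]$ belongs to exactly two of the sets $I_k$. Since the normal makes one full turn,
\[
2\pi=\sum_{k=1}^l\Big(2r(F_{\eps(k)})+2\arcsin|\bw_{I_k}(\eps(k))|\Big)\leq2(\pi-2\alpha)+2\sum_{k=1}^l\alpha_{I_k}=2\pi.
\]
Thus $|\bw_{I_k}(\eps(k))|=\sin\alpha_{I_k}$ for all $k$. As $\cZ$ is strictly reduced, every $I_k$ has one element. Therefore each $\bw_i$ has the form $\pm(\bp_{\eps(k)}-\bp_{\eps(k+1)})/2$ and lies in $\Pi$.
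\end{proof}

\section{Discussion}
\label{section:discussion}

\begin{remark*}
Suppose that the zones leave exactly $k\geq1$ antipodal pairs of components. By Theorem~\ref{theorem:zones}, some component contains an open cap of radius $(\pi/2-\alpha)/k$, provided that $\alpha<\pi/2$. This is sharp for every $k$: take $k$ equal zones whose poles are evenly spaced on a great circle. For $k=1$ we recover~\cite[Theorem~5]{P}.
\end{remark*}

Theorem~\ref{theorem:zones} also has a version for an arbitrary convex body $K\subset S$:
\begin{equation}
\label{equation:body}
\alpha_1+\dots+\alpha_n+\sum_{\eps\in\{\pm1\}^n}r(K\cap K_\eps)\geq r(K).
\end{equation}
To see this, let $D(\bc,\rho)$ be a largest cap in $K$, and add the zone of width $\pi-2\rho$ with poles $\pm\bc$. Every antipodal pair of the new components has one member inside $D(\bc,\rho)$, and these members lie in distinct sets $K\cap K_\eps$. So~\eqref{equation:body} follows from~\eqref{equation:main}.

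Our argument uses that the convex sets in~\eqref{equation:body} are cut out by the zones themselves, and it does not apply to arbitrary convex coverings. We close with the statement that would remove this restriction.

\begin{conjecture}
If a convex body $K\subset S$ is covered by zones of widths $2\alpha_1,\dots,2\alpha_n$ together with convex bodies $L_1,\dots,L_m$, then $\alpha_1+\dots+\alpha_n+r(L_1)+\dots+r(L_m)\geq r(K)$.
\end{conjecture}

Without zones, this is the conjecture of Bezdek and Schneider; see~\cite[Conjecture~5]{JP} and~\cite[Conjecture~7]{P}. As far as we know, it remains open for $r(K)<\pi/2$.

\begin{thebibliography}{GKP23}

\bibitem[AK12]{AK}
A.~Akopyan and R.~Karasev, \textit{Kadets-type theorems for partitions of a convex body}, Discrete Comput. Geom. \textbf{48} (2012), no.~3, 766--776. arXiv:1106.5635.

\bibitem[BP26]{BP}
E.~Bakaev and A.~Polyanskii, \textit{Optimal partial plank coverings}, 2026. arXiv:2607.27483.

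\bibitem[Bal20]{Bal}
A.~Balitskiy, \textit{A multi-plank generalization of the Bang and Kadets inequalities}, 2020. arXiv:2003.06707.

\bibitem[Ban51]{Bang}
T.~Bang, \textit{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. \textbf{2} (1951), no.~6, 990--993.

\bibitem[BL24]{BL}
K.~Bezdek and Z.~L\'angi, \textit{On separability in discrete geometry}, 2024. arXiv:2407.20169.

\bibitem[BS10]{BS}
K.~Bezdek and R.~Schneider, \textit{Covering large balls with convex sets in spherical space}, Beitr\"age Algebra Geom. \textbf{51} (2010), no.~1, 229--235. arXiv:1110.4316.

\bibitem[FT73]{FT}
L.~Fejes T\'oth, \textit{Exploring a planet}, Amer. Math. Monthly \textbf{80} (1973), no.~9, 1043--1044.

\bibitem[GKP23]{GKP}
A.~Glazyrin, R.~Karasev, and A.~Polyanskii, \textit{Covering by planks and avoiding zeros of polynomials}, Int. Math. Res. Not. (2023). arXiv:2112.05382.

\bibitem[GG45]{GG}
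A.~W. Goodman and R.~E. Goodman, \textit{A circle covering theorem}, Amer. Math. Monthly \textbf{52} (1945), no.~9, 494--498.

\bibitem[JP17]{JP}
Z.~Jiang and A.~Polyanskii, \textit{Proof of L\'aszl\'o Fejes T\'oth's zone conjecture}, Geom. Funct. Anal. \textbf{27} (2017), no.~6, 1367--1377. arXiv:1703.10550.

\bibitem[OM21]{OM}
O.~Ortega-Moreno, \textit{An optimal plank theorem}, Proc. Amer. Math. Soc. \textbf{149} (2021), no.~3, 1225--1237. arXiv:1906.04126.

\bibitem[Pol21]{P}
A.~Polyanskii, \textit{A cap covering theorem}, Combinatorica \textbf{41} (2021), 695--702. arXiv:2006.02192.

\bibitem[Zha21]{Z}
Y.~Zhao, \textit{Exploring a planet, revisited}, 2021. arXiv:2110.04376.

\end{thebibliography}

\end{document}
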